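\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bB}{\mathtt{B}}
\newcommand{\bW}{\mathtt{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\ot}{\otimes}
\newcommand{\plan}[1]{\par\noindent\hangindent=5mm\hangafter=1{\em #1}\ }

\title{WHEN DO STRONGLY HOMOTOPY ALGEBRAS\\ FORM A CATEGORY?}
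\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{M}, Markl constructed the minimal model of the colored operad
for a homomorphism of algebras over an operad $\cA$. Its representations
are the strongly homotopy (sh) homomorphisms of sh $\cA$-algebras. He
expected that these can always be composed associatively, and posed this
as a problem. We show that in general they cannot. An associative
composition exists if and only if the minimal model of $\cA$ can be chosen
quadratic. For $\cA$ concentrated in degree zero, this means that $\cA$
is Koszul.

The result follows from a classification. Over any connected operad, and
for any quasi-free notion of morphism, every associative and unital
composition given by operadic formulas comes from a twisting morphism,
which is unique up to homotopy. Thus Koszul duality is the only source of
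such categories of homotopy algebras. For example, the associative
compositions of sh homomorphisms of Gerstenhaber algebras are classified by
the Grothendieck--Teichm\"uller group.

For binary operads the negative answer needs no assumption on the shape of
the formulas: sh Jordan, alternative or Novikov algebras form no category
at all that extends the action of strict homomorphisms. The method also
applies to properads, and shows that morphisms of $A_\infty$-bialgebras
have no associative composition given by connected graphs.

\vskip 2mm
\noindent{\sf Subject Classification:} 18M70, 18M85, 18N70, 55U35\\
{\sf Keywords:} minimal model, strongly homotopy homomorphism, Koszul
operad, co-ring
\end{abstract}

\section*{Plan of the paper}

\plan{Section~\ref{s:notation}: Notation and terminology.}
A notion of sh homomorphism is encoded by a quasi-free operadic bimodule,
and a rule for composing by a comultiplication on it. We recall the
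composition laws that come from twisting morphisms.

\plan{Section~\ref{s:class}: Classification of composition laws.}
Theorem~\ref{t:class} says that there are no others, and determines when
two of them are isomorphic.

\plan{Section~\ref{s:markl}: Composition for the minimal model.}
Theorem~\ref{t:markl} answers \cite[Problem~26]{M}. It identifies the
operads for which the problem has a solution, and lists all solutions.

\plan{Section~\ref{s:appl}: Some applications.}
We discuss Gerstenhaber algebras and non-minimal notions of morphism. Later
sections do not depend on this one.

\plan{Section~\ref{s:free}: Categories without formulas.}
Theorem~\ref{t:free} shows that a binary operad is Koszul as soon as its sh
homomorphisms form a category in any way compatible with strict
homomorphisms.

\plan{Section~\ref{s:prop}: Properads and bialgebras.}
Theorem~\ref{t:prop} extends the obstruction to properads and to operads
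with unary generators. Corollary~\ref{c:bialg} treats
$A_\infty$-bialgebras.

\plan{Section~\ref{s:final}: Final remarks and challenges.}
We compare the results with earlier work and state what remains open.

\section{Notation and terminology}\label{s:notation}

The ground field $\bk$ has characteristic zero, differentials have degree
$-1$, and {\em quism\/} abbreviates quasi-isomorphism. For operads,
cooperads and Koszul duality we follow~\cite{LV}. All collections
($\Sigma$-modules) vanish in arity $0$, and maps of collections are
equivariant. We write $\circ$ for the composition product, $I$ for its
unit, and $\cF$ for the free operad functor. Permutations of inputs are
suppressed in formulas. An operad $\cO$ is {\em connected\/} if
$\cO(1)=\bk$; we then write $a:\cO\to I$ for the projection.

\begin{definition}
Let $\cO$ be a connected dg operad. A dg $\cO$-bimodule $(R,D)$ is
{\em quasi-free\/} if, as a graded bimodule, $R=\cO\circ C\circ\cO$ for a
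collection $C$ such that $C(1)$ is spanned by an element $f$ of degree $0$.
An {\em augmentation\/} of $R$ is a map of dg bimodules
$\varepsilon:R\to\cO$ with $\varepsilon(f)=1$. If $\varepsilon$ is a quism,
we call $(R,\varepsilon)$ a {\em resolution\/}.
\end{definition}

We identify $C$ with the quotient $I\circ_\cO R\circ_\cO I$, from which it
inherits a differential $d_C$. We write $e:C\to I$ for the projection with
$e(f)=1$, and $R_{<n}$ for the dg sub-bimodule generated by the elements of
$C$ of arity less than $n$.

The bimodule $R$ is the part with inputs $\bB$ and output $\bW$ of a
two-colored dg operad $\cO_\bB*\cF(C)*\cO_\bW$. An algebra over this
operad consists of two $\cO$-algebras $U$, $V$ and of maps
$F(c):U^{\ot n}\to V$ for $c\in C(n)$. We call $F$ an {\em $R$-morphism\/}.
An augmentation turns each strict homomorphism into an $R$-morphism. A rule
that composes $R$-morphisms by operadic formulas is a map of dg bimodules
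\[
\Delta:R\longrightarrow R\circ_\cO R=\cO\circ C\circ\cO\circ C\circ\cO .
\]

\begin{definition}
A {\em composition law\/} on $R$ is a map $\Delta$ as above, together with
an augmentation $\varepsilon$, such that
\[
(\Delta\circ\id)\Delta=(\id\circ\Delta)\Delta,\qquad
(\varepsilon\circ\id)\Delta=\id=(\id\circ\varepsilon)\Delta .
\]
An {\em isomorphism\/} of composition laws is an isomorphism of dg
bimodules that commutes with $\Delta$.
\end{definition}

These are co-rings in the sense of Hess, Parent and Scott~\cite{HPS}. The
counit $\varepsilon$ is determined by $\Delta$, and $\Delta(f)=ff$.
Isomorphisms preserve both $\varepsilon$ and $f$.

\begin{example}\label{e:standard}
Let $C$ be a dg cooperad with $C(1)=\bk f$. Write
$\Delta_C(c)=\sum c_0(c_1,\dots,c_k)$ for its decomposition map and
$\sum c'\circ_i c''$ for the infinitesimal decomposition of $c$. For maps
$p,q:C\to\cO$ put
\[
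(p\star q)(c)=\sum(-1)^{|q||c'|}p(c')\circ_i q(c''),\qquad
(p\circledcirc q)(c)=\sum p(c_0)\big(q(c_1),\dots,q(c_k)\big),
\]
the latter for $q$ of degree $0$. A {\em twisting morphism\/} is a map
$\tau:C\to\cO$ of degree $-1$ such that
\begin{equation}\label{eq:MC}
d\tau+\tau d_C+\tau\star\tau=0 .
\end{equation}
It is the same as a map of dg operads $\Omega C\to\cO$ from the cobar
construction. Let $R_\tau=\cO\circ C\circ\cO$, with
\begin{equation}\label{eq:D}
Dc=d_Cc+\sum(-1)^{|c'|}c'\circ_i\tau(c'')-\sum\tau(c_0)(c_1,\dots,c_k).
\end{equation}
The formulas $\Delta|_C=\Delta_C$ and $\varepsilon|_C=e$ define a
composition law on $R_\tau$; see Hess and Scott~\cite{HS}. The
$R_\tau$-morphisms are the usual $\infty$-morphisms between the
underlying $\Omega C$-algebras.

A {\em homotopy\/} from a twisting morphism $\tau'$ to $\tau$ is a map
$g:C\to\cO$ of degree $0$ with $g(f)=1$ and
\begin{equation}\label{eq:htpy}
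dg-gd_C=g\star\tau'-\tau\circledcirc g .
\end{equation}
This is a left homotopy between the two maps $\Omega C\to\cO$, for the
cylinder object of Fresse~\cite[\S6]{F}.
\end{example}

We will use two standard facts.

\begin{lemma}\label{l:basic}
Let $R$ and $R'$ be quasi-free $\cO$-bimodules, generated by $C$ and $C'$.
\begin{itemize}
\item[(i)] If one of the following is a quism in arities $\le n$, then so
are the other two: a dg bimodule map $\varphi:R\to R'$, the induced map
$I\circ_\cO R\to I\circ_\cO R'$, and the induced map $C\to C'$.
\item[(ii)] If $R$ is augmented and $R'$ is a resolution, then every dg
bimodule map $R_{<n}\to R'$ over $\cO$ extends to $R_{<n+1}$, and hence to
$R$, as a map over $\cO$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $K=I\circ_\cO R=C\circ\cO$, and filter $R=\cO\circ K$ by the arity
$r$ of the left factor. The graded pieces are the complexes
$\cO(r)\ot_{\Sigma_r}K^{\ot r}$. The piece with $r=1$ is $K$. In arity $n$,
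the others involve $K$ only in lower arities. Induction on $n$ and the five
lemma compare $R$ with $K$. The filtration of $K$ by the arity of the
factor $C$ compares $K$ with $C$ in the same way.

(ii) We must lift along the surjective quism $R'(n)\to\cO(n)$, relative to
the subcomplex $R_{<n}(n)\subset R(n)$. This is possible because
$\bk[\Sigma_n]$ is semisimple.
\end{proof}

\section{Classification of composition laws}\label{s:class}

A general composition formula may involve the operations of all three
algebras, in particular those of the middle one. In
Example~\ref{e:standard} it involves none of them. We show that this
feature can always be achieved, and that it forces the differential to have
the form~(\ref{eq:D}).

\begin{theorem}\label{t:class}
Let $\cO$ be a connected dg operad.
\begin{itemize}
\item[(i)] Let $R=\cO\circ C\circ\cO$ be a quasi-free bimodule with a
composition law. Then there are a dg cooperad structure on $(C,d_C)$, a
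twisting morphism $\tau:C\to\cO$, and an isomorphism of composition laws
$R_\tau\to R$ that induces the identity of $C$.
\item[(ii)] Let $\tau:C\to\cO$ and $\tau':C'\to\cO$ be twisting morphisms.
An isomorphism of composition laws $R_{\tau'}\to R_\tau$ induces an
isomorphism of dg cooperads $\gamma:C'\to C$ such that $\tau'$ is homotopic
to $\tau\gamma$. Conversely, if such a $\gamma$ exists, then the two laws
are isomorphic.
\end{itemize}
\end{theorem}

The proof takes up the rest of the section. Its idea is that, once the
differentials are forgotten, every algebra becomes isomorphic to a trivial
one.

\medskip\noindent{\sf Step 1: forgetting the differential.}
Let $\cE$ be a graded colored operad. We define a category $\cK(\cE)$. An
object $U=(u,\alpha)$ consists of a color $u$ and a map $\alpha$ of graded
operads from $\cO$ to the part of $\cE$ of color $u$. A morphism
$F:(u,\alpha)\to(v,\beta)$ is a map of collections of degree $0$,
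\[
F:C(n)\longrightarrow\cE(v;u,\dots,u),\qquad n\ge1,
\]
subject to no equation. Using $\alpha$ and $\beta$, it extends uniquely to
a bimodule map $\widehat F$ defined on $R$. The composite $G\cdot F$ is
obtained by evaluating the formula $\Delta|_C$ in $\cE$, and the identity
of $U$ is $\alpha\varepsilon|_C$. The axioms of a composition law make
$\cK(\cE)$ a category, which depends functorially on $\cE$.

We have $(G\cdot F)(f)=G(f)F(f)$. For $c\in C(n)$ with $n\ge2$,
\begin{equation}\label{eq:tri}
(G\cdot F)(c)=G(c)\big(F(f),\dots,F(f)\big)+G(f)F(c)+\cdots,
\end{equation}
where the remaining terms involve $F$ and $G$ only in arities less than
$n$. Indeed, a tree of arity $n$ with a vertex from $C(n)$ has no other
vertex of arity greater than $1$. So the part of $\Delta(c)$ that involves
$C(n)$ is $c^1(f,\dots,f)+fc^2$ for some $c^1,c^2\in C(n)$. The two counit
axioms, read modulo $R_{<n}$, give $c^1=c^2=c$.

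For $U=(u,\alpha)$, let $U_0=(u,\alpha_0)$, where $\alpha_0$ vanishes in
arities $\ge2$. Let $\theta_U:U\to U_0$ be the morphism with
$\theta_U(f)=1_u$ that vanishes in arities $\ge2$. By~(\ref{eq:tri}), the
equations $G\cdot\theta_U=\id$ and $\theta_U\cdot G'=\id$ can be solved by
induction on the arity. Hence $\theta_U$ is invertible. For $F:U\to V$ put
\[
F^\flat:=\theta_V\cdot F\cdot\theta_U^{-1}:U_0\longrightarrow V_0 .
\]
This construction is natural in $\cE$, and
\begin{equation}\label{eq:flat}
(G\cdot F)^\flat=G^\flat\cdot F^\flat,\qquad \id^\flat=\id .
\end{equation}

\medskip\noindent{\sf Step 2: new generators.}
Take $\cE=\cO_\bB*\cF(C)*\cO_\bW$ and the tautological morphism from $\bB$
to $\bW$. Its image under $\flat$ is a map $j:C\to R$. By naturality,
$F^\flat=\widehat Fj$ for every morphism $F$ in every $\cK(\cE)$. We have
$j(f)=f$, and~(\ref{eq:tri}) shows that $j(c)-c\in R_{<n}$ for $c\in C(n)$.
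Therefore $j(C)$ generates the graded bimodule $R$ freely, and $j$ induces
the identity on $I\circ_\cO R\circ_\cO I$.

Let $\Delta_C:C\to C\circ C$ be obtained from $\Delta|_C$ by applying $a$
to the three factors $\cO$. This is the formula that composes morphisms
between objects of the form $U_0$. Apply the first equation
of~(\ref{eq:flat}) to the two tautological morphisms of the three-colored
operad $\cO*\cF(C)*\cO*\cF(C)*\cO$, and the second to $\cE=\cO$. We get
\[
\Delta j=(j\circ j)\Delta_C,\qquad \varepsilon j=e .
\]
From now on we replace $C$ by $j(C)$. Then
\[
\Delta|_C=\Delta_C,\qquad\varepsilon|_C=e,
\]
so $(C,\Delta_C,e)$ is a graded cooperad. The quotient maps $R\to C$ and
$R\circ_\cO R\to C\circ C$ are chain maps and intertwine $\Delta$ with
$\Delta_C$. Hence $(C,d_C)$ is a dg cooperad.

\medskip\noindent{\sf Step 3: recovering the differential.}
Define three maps on $R=\cO\circ C\circ\cO$:
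\[
\lambda=\id\circ e\circ a:R\to\cO,\qquad
\pi=a\circ\id\circ a:R\to C,\qquad
\rho=a\circ e\circ\id:R\to\cO .
\]
Their restrictions to $C$ are $e$, $\id$ and $e$. Put
\[
\sigma:=\lambda D|_C,\qquad \tau:=\rho D|_C,
\]
and note that $\pi D|_C=d_C$. Let $\Pi:R\circ_\cO R\circ_\cO R\to R$ apply
$\lambda$ to the root, $\pi$ to the middle level and $\rho$ to the level
next to the inputs. It is well defined, being the map
$\id\circ e\circ a\circ\id\circ a\circ e\circ\id$ on
$\cO\circ C\circ\cO\circ C\circ\cO\circ C\circ\cO$.

Let $\Delta^2=(\Delta\circ\id)\Delta$. The bimodule map $\Pi\Delta^2$ is
the identity on $C$, hence on $R$. As $\Delta$ is a chain map,
\[
Dc=\Pi\Delta^2(Dc)=\Pi D(\Delta^2c).
\]
Here $\Delta^2c\in C\circ C\circ C$ is a sum of trees with three levels,
and $D$ acts on one vertex at a time. Collecting the contributions of the
three levels and using the counit axiom of $C$, we obtain
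\[
Dc=\sum\sigma(c_0)(c_1,\dots,c_k)+d_Cc
+\sum(-1)^{|c'|}c'\circ_i\tau(c'').
\]
Apply $\varepsilon$. Since $\varepsilon Dc=d\varepsilon c=0$, we find
$\sigma(c)+\tau(c)=0$. So $D$ is given by~(\ref{eq:D}).

It remains to prove~(\ref{eq:MC}). Apply $\rho D$ to~(\ref{eq:D}). The left
side gives $0$. The last sum lies in the kernel of the chain map
$R\to I\circ_\cO R$, through which $\rho$ factors, so it also gives $0$.
Since $\rho$ is right $\cO$-linear,
\[
\rho D(c'\circ_i o)=\tau(c')\circ_i o+(-1)^{|c'|}e(c')\circ_i do
\qquad\text{for } o\in\cO .
\]
Thus $0=\tau(d_Cc)+(\tau\star\tau)(c)+d\tau(c)$. This proves~(i).

\medskip\noindent{\sf Step 4: isomorphisms.}
Let $\Phi:R_{\tau'}\to R_\tau$ be an isomorphism of composition laws. On
the quotients it induces an isomorphism of dg cooperads
$\gamma=\pi\Phi|_{C'}$, which we use to identify $C'$ with $C$. Put
$g:=\rho\Phi|_C$, so that $g(f)=1$. The map $(\pi\circ\rho)\Delta$ is the
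projection of $R_\tau$ onto $I\circ_\cO R_\tau=C\circ\cO$. Since
$\Delta\Phi=(\Phi\circ\Phi)\Delta$, the image of $\Phi(c)$ in $C\circ\cO$
is $\sum c_0(g(c_1),\dots,g(c_k))$. Applying $\rho$ to the equation
$D\Phi(c)=\Phi(Dc)$ therefore gives
\[
(\tau\circledcirc g)(c)+dg(c)=g(d_Cc)+(g\star\tau')(c),
\]
which is~(\ref{eq:htpy}).

Conversely, let $C'=C$ and let $g$ be a homotopy from $\tau'$ to $\tau$.
Let $\cE$ be a dg colored operad and $(u,\alpha)$ an object with $\alpha$ a
dg map. Then $\alpha g$ is an $\infty$-morphism with linear part $1_u$,
from the $\Omega C$-structure $\alpha\tau'$ to $\alpha\tau$. Such an
$\infty$-morphism is invertible, by the usual formula
\cite[Theorem~10.4.1]{LV}. So
$F\mapsto(\beta g)^{-1}\cdot F\cdot(\alpha g)$ is a bijection from
$R_\tau$-morphisms to $R_{\tau'}$-morphisms. It respects composition and is
natural in $\cE$. Its value on the tautological morphism is the required
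isomorphism $R_{\tau'}\to R_\tau$. This completes the proof of
Theorem~\ref{t:class}.\qed

\section{Composition for the minimal model}\label{s:markl}

Let $\cA$ be a dg operad with $H_*(\cA(1))\cong\bk$, and let
$\M=(\cF(X),d)$ be its minimal model~\cite{M96}. Thus $X(1)=0$ and $dX$
consists of decomposable elements. We call $\M$ {\em quadratic\/} if the
generators can be chosen so that $dX$ is spanned by trees with two
vertices. Equivalently, $\M$ is the cobar construction of a cooperad with
zero differential. Let $\hAut_1(\M)$ be the group of homotopy classes of
those automorphisms of $\M$ that induce the identity on indecomposables.

Write $\bar x$ for the suspension of $x\in X$, let $\overline X$ be the
suspension of $X$, and put $C=\bk f\oplus\overline X$. In a tree, we call
the vertices labeled by $X$ or $\overline X$ {\em essential\/}. The symbol
$\equiv$ denotes equality modulo trees with at least two essential
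vertices. An augmented quasi-free $\M$-bimodule generated by $C$ is
{\em principal\/} if
\begin{equation}\label{eq:principal}
D\bar x\equiv fx-xf^{\ot n}\qquad\text{for } x\in X(n).
\end{equation}
This condition does not depend on the choice of generators of $\M$, and it
implies $d_C=0$.

By \cite[Theorem~7]{M}, the minimal model $\M_{\bB\to\bW}$ of the operad
for a homomorphism of $\cA$-algebras is the colored operad of a principal
bimodule $R$, with $\varepsilon(\overline X)=0$. The $R$-morphisms are the
{\em sh homomorphisms\/} of sh $\cA$-algebras. Problem~26 of~\cite{M} asks
for a map of colored operads $\Xi$ that composes them associatively. In our
notation, this is a coassociative map of dg bimodules
$\Delta:R\to R\circ_\M R$ with $\Delta(f)=ff$. We call such a map a
{\em solution\/}. No counit is required.

\begin{theorem}\label{t:markl}
Let $\cA$, $\M$ and $R$ be as above.
\begin{itemize}
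\item[(i)] A solution exists if and only if $\M$ is quadratic. It can then
be chosen to have the counit $\varepsilon$.
\item[(ii)] If $\cA$ is concentrated in degree $0$, then a solution exists
if and only if $\cA$ is a quadratic Koszul operad.
\item[(iii)] If $\M$ is quadratic, then the isomorphism classes of
solutions are in bijection with $\hAut_1(\M)$.
\end{itemize}
\end{theorem}

We first prove two lemmas.

\begin{lemma}\label{l:principal}
Let $R$ and $R'$ be principal $\M$-bimodules.
\begin{itemize}
\item[(i)] Let $\M\to\cO$ be a quism of connected dg operads, and put
$R_\cO=\cO\circ_\M R\circ_\M\cO$. Then $I\circ_\cO R_\cO\to I$ is a quism,
and $R_\cO$ is a resolution of $\cO$. In particular, $R$ is a resolution.
\item[(ii)] Every map of dg bimodules $\varphi:R\to R'$ with $\varphi(f)=f$
induces the identity of $C$ and is an isomorphism.
\item[(iii)] $R$ and $R'$ are isomorphic over $\M$.
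\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $K:=I\circ_\M R=f\M\oplus(\overline X\circ\M)$, and $f\M$ is a
subcomplex. The component of the differential from $\overline X\circ\M$ to
$f\M$ is right $\M$-linear, and it sends $\bar x$ to $fx$ plus
decomposable terms. The part of $\M$ in arities $\ge2$ is the free right
module $X\circ\M$, so this component is an isomorphism onto that part.
Hence $K$ is acyclic in arities $\ge2$. The map
$K=C\circ\M\to C\circ\cO=I\circ_\cO R_\cO$ is a quism, as one sees by
filtering by the arity of the factor $C$. Now apply Lemma~\ref{l:basic}(i)
to the augmentation $R_\cO\to\cO$.

(ii) Neither $\varphi$ nor $D$ lowers the number of essential vertices.
Write
\[
\varphi(\bar x)\equiv\bar w+fy+zf^{\ot n},\qquad w,y,z\in X(n).
\]
Since $dy$ and $dz$ are decomposable,
$D\varphi(\bar x)\equiv fw-wf^{\ot n}$. On the other hand,
$\varphi(D\bar x)\equiv fx-xf^{\ot n}$. So $w=x$, that is,
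$\varphi(\bar x)-\bar x\in R'_{<n}$. By induction on the arity, $\varphi$
is bijective.

(iii) By (i) and Lemma~\ref{l:basic}(ii) there is a map $R\to R'$ over
$\M$. It fixes $f$, so (ii) applies.
\end{proof}

\begin{lemma}\label{l:unit}
Every solution has a counit, and is therefore a composition law.
\end{lemma}

\begin{proof}
For bimodule maps $F:R\to N$ and $G:R\to N'$, let
$F*G=(F\circ G)\Delta:R\to N\circ_\M N'$. This product is associative. The
endomorphisms $l=\varepsilon*\id$ and $r=\id*\varepsilon$ of $R$ fix $f$,
so they are automorphisms by Lemma~\ref{l:principal}(ii). As
$\varepsilon*F=Fl$ and $F*\varepsilon=Fr$, the factor $\varepsilon$ can be
cancelled on either side.

Put $\varepsilon':=\varepsilon l^{-1}$. It is an augmentation, and
$\varepsilon*\varepsilon'=\varepsilon$. From
$\varepsilon*(\varepsilon'*F)=\varepsilon*F$ we get $\varepsilon'*F=F$ for
all $F$. In particular $\varepsilon'*\varepsilon=\varepsilon$. Then
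$(F*\varepsilon')*\varepsilon=F*\varepsilon$, whence $F*\varepsilon'=F$.
Taking $F=\id_R$ shows that $\varepsilon'$ is a counit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:markl}]
(i) Suppose that a solution exists. Lemma~\ref{l:unit} and
Theorem~\ref{t:class}(i) give a cooperad structure on $C$ with zero
differential, a twisting morphism $\tau:C\to\M$, and an isomorphism
$j:R_\tau\to R$ inducing the identity of $C$. So
$j(\bar x)\equiv\bar x+fy+zf^{\ot n}$ for some $y,z\in X(n)$, and hence
$Dj(\bar x)\equiv fx-xf^{\ot n}$. By~(\ref{eq:D}),
$j(D\bar x)\equiv f\tau(\bar x)-\tau(\bar x)f^{\ot n}$. Therefore
\begin{equation}\label{eq:linear}
\tau(\bar x)\equiv x .
\end{equation}
The map $\Omega C\to\M$ defined by $\tau$ is thus the identity on
indecomposables. It is an isomorphism, and $\M$ is quadratic.

Conversely, let $\M=\Omega C$ with $d_C=0$, and let $\iota:C\to\M$ be the
universal twisting morphism. By~(\ref{eq:D}), $R_\iota$ is principal.
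Lemma~\ref{l:principal}(iii) transports its composition law to $R$, and the
counit becomes $\varepsilon$.

(ii) It is well known that, for $\cA$ in degree $0$, the minimal model is
quadratic exactly when $\cA$ is Koszul. We recall why. If $\cA$ is Koszul,
$\M$ is the cobar construction of its Koszul dual cooperad. Suppose
conversely that $d$ is quadratic. The collection $C$ is the homology of the
bar construction of $\cA$, so $X$ is non-negatively graded. Give $X_i$ the
weight $i+1$. Then $d$ preserves the weight, and
$\cA=H_0(\M)=\cF(X_0)/(dX_1)$ is a quadratic operad. The weight $w$ part of
the homology of its bar construction is concentrated in degree $w$. This is
Koszulness \cite[\S7.4]{LV}.

(iii) Let $\M=\Omega C$. For an automorphism $\psi$ of $\M$ that is the
identity on indecomposables, the bimodule $R_{\psi\iota}$ is principal. By
Lemma~\ref{l:principal}(iii), it defines an isomorphism class of solutions.

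Every class arises in this way. Indeed, by the proof of (i), a solution is
isomorphic to some $R_\tau$, where $\tau$ is a twisting morphism for a
possibly different cooperad structure on $C$ and
satisfies~(\ref{eq:linear}). The two-vertex terms of~(\ref{eq:MC}) show
that the two cooperad structures have the same infinitesimal
decompositions, so they agree. Hence $\tau=\psi\iota$ for some $\psi$ as
above.

Finally, an isomorphism $R_{\psi'\iota}\to R_{\psi\iota}$ induces the
identity of $C$ by Lemma~\ref{l:principal}(ii). By
Theorem~\ref{t:class}(ii), such an isomorphism exists if and only if
$\psi'$ and $\psi$ are homotopic.
\end{proof}

\section{Some applications}\label{s:appl}

Let $\cA$ be a binary Koszul operad concentrated in degree $0$. Then $X(n)$
lies in degree $n-2$, while decomposable elements of arity $n$ have smaller
degree. So $\hAut_1(\M)$ is trivial, and the familiar composition of
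$A_\infty$-, $C_\infty$- or $L_\infty$-morphisms is the only solution up to
isomorphism. For graded operads there can be many.

\begin{corollary}
For the operad of Gerstenhaber algebras, the isomorphism classes of
associative compositions of sh homomorphisms are in bijection with the
pro-unipotent Grothendieck--Teichm\"uller group $\mathrm{GRT}_1$.
\end{corollary}

\begin{proof}
This operad is Koszul, so its minimal model $\M$ is quadratic. The group
$\hAut_1(\M)$ is the exponential of the Lie algebra of homology classes of
degree $0$ derivations of $\M$ without linear part~\cite{P}. By Willwacher
\cite[Theorem~1.2]{W}, this Lie algebra is $\mathfrak{grt}_1$; see also
\cite[\S3]{DP}. Apply Theorem~\ref{t:markl}(iii).
\end{proof}

For resolutions that are not minimal, the existence of a composition law
turns out to depend only on the complex of generators.

\begin{proposition}\label{p:nonmin}
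Let $(R,\varepsilon)$ be a resolution of a connected dg operad $\cO$, with
complex of generators $C$.
\begin{itemize}
\item[(i)] There is a composition law on $R$ with counit $\varepsilon$ if
and only if $C$ is isomorphic to the complex of generators of a resolution
of the form $R_\tau$.
\item[(ii)] If the minimal model of $\cO$ is quadratic, such a law always
exists.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Necessity follows from Theorem~\ref{t:class}(i). For sufficiency, we
show that two resolutions $R$ and $R'$ with isomorphic complexes of
generators are isomorphic over $\cO$. Replacing $c$ by
$c-f\varepsilon(c)$, we may assume that the augmentations vanish on the
generators of arity $\ge2$.

Suppose that an isomorphism $\varphi:R_{<n}\to R'_{<n}$ over $\cO$ is
given, and extend it to $C(n)$ by Lemma~\ref{l:basic}(ii). By
Lemma~\ref{l:basic}(i), the induced map $\varphi_0:C(n)\to C'(n)$ is a
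quism. A complex of $\bk[\Sigma_n]$-modules is the sum of its homology and
of a contractible complex determined by its boundaries. So a quism between
isomorphic complexes is homotopic to an isomorphism, say
$\varphi_0+d_{C'}h+hd_C$. For $c\in C(n)$, replace $\varphi(c)$ by
$\varphi(c)+Dh(c)+h(d_Cc)$. The result is still a dg map over $\cO$, and it
is an isomorphism $R_{<n+1}\to R'_{<n+1}$.

(ii) Let $\Omega C_0\to\cO$ be a quism, where $C_0$ has zero differential,
and let $\tau_0:C_0\to\cO$ be its twisting morphism. By
Lemma~\ref{l:principal}(i), $R_{\tau_0}$ is a resolution.
Lemma~\ref{l:basic} gives a quism $C\to C_0$, so $C\cong C_0\oplus Z$ with
$Z$ acyclic. Make $C_0\oplus Z$ a dg cooperad by declaring $Z$ primitive,
and extend $\tau_0$ by zero to a twisting morphism $\tau$. Then
$R_{\tau_0}\to R_\tau$ is a quism by Lemma~\ref{l:basic}(i), so $R_\tau$ is
a resolution. Now apply (i).
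\end{proof}

Part (ii) applies, for instance, to the $\Omega BAs$-morphisms of
Mazuir~\cite{Maz}, whose bimodule consists of the cellular chains of
subdivided multiplihedra. Over $\bk$, they admit a strictly associative
composition.

\section{Categories without formulas}\label{s:free}

One might hope to escape Theorem~\ref{t:markl} by allowing more general
compositions. They could involve the differentials of the algebras, depend
on the degrees of elements, or be given by no formula at all. For binary
operads this does not help.

Let $\cA$ be an operad concentrated in degree $0$ and generated by binary
operations. Let $\cO$ be either its minimal model $\M$ or $\cA$ itself. In
this section $R$ denotes the bimodule $R_\cO$ of
Lemma~\ref{l:principal}(i), formed from the bimodule of sh homomorphisms.
The $R$-morphisms are thus the sh homomorphisms between sh algebras, or
between strict ones. A strict homomorphism $h$ defines the $R$-morphism
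$[h]$ with $[h](f)=h$ and $[h](\overline X)=0$.

\begin{theorem}\label{t:free}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] The operad $\cA$ is quadratic Koszul.
\item[(ii)] The dg $\cO$-algebras and their $R$-morphisms form a category,
for some composition such that
\begin{equation}\label{eq:strict}
([h]\cdot F)(c)=hF(c),\qquad (F\cdot[h])(c)=F(c)h^{\ot n}
\end{equation}
for all strict homomorphisms $h$, all $R$-morphisms $F$ and all
$c\in C(n)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\cA$ is Koszul, use a solution with counit $\varepsilon$ from
Theorem~\ref{t:markl}. Conversely, let $\cK$ be a category as in (ii).

\medskip\noindent{\sf Step 1: a comonad.}
For an $\cO$-algebra $U$, let $BU:=I\circ_\cO R\circ_\cO U$. As a graded
space, this is the value $C(U)$ of the Schur functor of $C$. For a complex
$W$, let $\triv\,W$ be $W$ with the trivial $\cO$-action. An $R$-morphism
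$U\to\triv\,W$ is the same as a chain map $BU\to W$. By the first equation
of~(\ref{eq:strict}), this correspondence is natural in $W$. So the functor
$\triv$ from complexes to $\cK$ has a left adjoint $B$. By the second
equation, $B$ acts on strict homomorphisms in the obvious way.

Hence $T:=B\,\triv$ is a comonad on complexes, and each $BU$ is a
$T$-coalgebra. As a functor, $T$ is the Schur functor of the collection $C$
with zero differential, and its counit is $e$. We denote the
comultiplication by $\delta:T\to TT$ and the coaction by $\chi:B\to TB$.
Only their naturality and the axioms will be used.

Let $\eta:U\to BU$ be the chain map $u\mapsto f\ot u$. For trivial algebras
it gives $\eta:W\to TW$. We claim that
\begin{equation}\label{eq:eta}
\chi\eta=\eta\eta,\qquad\text{and in particular}\qquad\delta\eta=\eta\eta .
\end{equation}
By naturality, it suffices to evaluate on the generator $v$ of the free
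algebra on a complex with basis $v,dv$. Naturality under rescaling of this
complex shows that $\chi\eta(v)$ is linear in $v,dv$. For degree reasons it
is a multiple of $f\ot f\ot v$, and the counit axiom shows that the factor
is $1$.

\medskip\noindent{\sf Step 2: a resolution.}
For a $T$-coalgebra $(Z,\chi)$, consider the cofaces $T^pZ\to T^{p+1}Z$
given by
\[
\eta,\qquad T^{i-1}\delta\quad(1\le i\le p),\qquad T^p\chi .
\]
By~(\ref{eq:eta}) they satisfy the cosimplicial identities. Let $\Cob(Z)$
be the product total complex of $Z\to TZ\to T^2Z\to\cdots$, formed with the
alternating sums of the cofaces and with $T^pZ$ shifted down by $p$.

Let $V$ be an infinite-dimensional vector space in degree $0$, and let
$U=\cO(V)$ be the free algebra. All our maps commute with rescaling of $V$,
so they respect the grading by the weight in $V$. We form total complexes
in each weight separately. We claim that
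\begin{equation}\label{eq:complete}
\eta:U\longrightarrow\Cob(BU)\quad\text{is a quism.}
\end{equation}

For a trivial algebra $\triv\,W$ in place of $U$, the augmented complex is
$W\to TW\to T^2W\to\cdots$, and the maps $T^pe$, with suitable signs,
contract it. To reduce to this case, filter $T^pBU=C^{\circ(p+1)}(U)$ by
the number of factors from $U$. In weight $n$ there are at most $n$
factors, so the filtration is finite. The internal differential does not
raise the number of factors. On the associated graded, it induces the
differential for $\triv\,U$, the trivial algebra on the complex $U$.

The same holds for each coface $\partial$. To see this, let $z$ be a
variable and consider the subalgebra $\widetilde U=zU[z]$ of $U\ot\bk[z]$.
There are strict homomorphisms
\[
q_1:\widetilde U\to U,\quad z\mapsto1,\qquad\qquad
q_0:\widetilde U\to zU[z]/z^2U[z]=\triv\,U .
\]
Given an element $y$ with exactly $r$ factors, let $\tilde y$ be obtained
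by replacing each factor $u$ with $uz$. The coface commutes with rescaling
of $z$, so $\partial\tilde y$ has degree $r$ in $z$. Its terms therefore
have at most $r$ factors, and in the terms with exactly $r$ factors all
of them lie in $Uz$. Applying $q_1$ shows that $\partial y$ has at most $r$
factors. Applying $q_0$ shows that the part of $\partial y$ with $r$ factors
is the value on $y$ of the coface for $\triv\,U$. The associated graded of
the augmented complex is thus acyclic, which proves~(\ref{eq:complete}).

\medskip\noindent{\sf Step 3: primitive elements.}
Regard $V$ as a $T$-coalgebra with coaction $\eta$. By~(\ref{eq:eta}), the
map $V\to BU$, $v\mapsto f\ot v$, is a map of coalgebras. By
Lemma~\ref{l:principal}(i), it is a quism. Since $T$ preserves quisms, and
so do product totalizations, (\ref{eq:complete}) gives
\[
H_*(\Cob(V))\cong H_*(U)=\cA(V).
\]
This is concentrated in degree $0$. The spaces $T^pV$ have zero internal
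differential, and the map $V\to TV$ of the complex is $\eta-\eta=0$. Hence
an element $y\in TV$ of degree $q$ that is {\em primitive\/}, in the sense
that
\[
\delta y=\eta y+(T\eta)y,
\]
gives a nonzero class of degree $q-1$ unless $y=0$. So nonzero primitive
elements occur only in degree $1$.

We claim that $C(n)$ is concentrated in degree $n-1$ for all $n$. This
holds for $n\le2$. Suppose that it first fails in arity $n\ge3$. Choose a
nonzero $y\in C(n)\ot_{\Sigma_n}V^{\ot n}$ of degree $q\ne n-1$. Since
$\cA$ is generated by binary operations, $X(n)$ lies in positive degrees,
so $q\ge2$. The element $\delta y$ lies in
$(C\circ C)(n)\ot_{\Sigma_n}V^{\ot n}$. A tree in $(C\circ C)(n)$ all of
whose vertices have arity less than $n$ has degree $n-1$, so no such tree
occurs in $\delta y$. Thus $\delta y=\eta y'+(T\eta)y''$ for some $y',y''$
in $TV$ of weight $n$, and the counit axioms give $y'=y''=y$. Then $y$ is
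primitive of degree $q\ge2$, a contradiction.

So $X(n)$ lies in degree $n-2$ for all $n$. A tree of arity $n$ with $m$
vertices from $X$ then has degree $n-1-m$, which forces $d$ to be
quadratic. By Theorem~\ref{t:markl}, $\cA$ is Koszul.
\end{proof}

\begin{example}
The operads of Jordan and of Malcev algebras are not quadratic. Those of
alternative algebras~\cite{DZ} and of Novikov algebras~\cite{Dz} are
quadratic but not Koszul. In all four cases, no composition
satisfying~(\ref{eq:strict}) makes the sh homomorphisms into a category,
even if one admits only strict dg algebras as objects.
\end{example}

\section{Properads and bialgebras}\label{s:prop}

We now replace collections by $\Sigma$-bimodules, trees by connected
directed graphs, and $\circ$ by the connected composition product
$\boxtimes$ of~\cite{V}. Let $X$ be any graded $\Sigma$-bimodule.
Generators with one input and one output are allowed, so the discussion
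includes operads with unary generators. All free constructions are
completed with respect to the number of essential vertices, and all maps
are required to preserve this filtration. In particular, formulas may be
infinite series.

Let $\M$ be the completed free properad on $X$, with a decomposable
differential $d$, and let $d_2x$ be the two-vertex part of $dx$. Put
$C=\bk f\oplus\overline X$. A {\em principal\/} bimodule is the completion
$R$ of $\M\boxtimes C\boxtimes\M$, with an augmentation and a differential
such that $Df=0$ and
\[
D\bar x\equiv f^{\ot m}x-xf^{\ot n}
\]
for $x$ with $n$ inputs and $m$ outputs. A {\em solution\/} is a
coassociative map of dg bimodules $\Delta:R\to R\boxtimes_\M R$ with
$\Delta(f)=ff$. We do not assume that $\M$ or $R$ resolves anything.

\begin{theorem}\label{t:prop}
Suppose that a principal $\M$-bimodule has a solution. Then there is a map
$X\to\M$, $x\mapsto x'$, with $x'\equiv x$, such that $dx'$ is obtained
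from $d_2x$ by replacing each vertex $y$ with $y'$.
\end{theorem}

\begin{proof}
We follow the proofs of Theorems~\ref{t:class}(i) and~\ref{t:markl}(i),
using the filtration in place of induction on the arity. The changes are as
follows.

A bimodule endomorphism of $R$ that fixes $f$ and satisfies
\begin{equation}\label{eq:unip}
\bar x\longmapsto\bar x+f^{\ot m}y+zf^{\ot n}+\cdots
\end{equation}
is invertible. Here $y,z\in X$ depend linearly on $x$, and the dots stand
for graphs with at least two essential vertices. Indeed, on the associated
graded the inverse is obtained by changing the signs of $y$ and $z$. The
computation in Lemma~\ref{l:principal}(ii) shows that every dg endomorphism
fixing $f$ has the form~(\ref{eq:unip}). So the proof of
Lemma~\ref{l:unit} applies, and the solution has a counit.

In Step~1, let $\cE$ be a complete filtered colored properad, and require
$\alpha(X)$ and $F(\overline X)$ to lie in filtration $\ge1$. The counit
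axioms give
\[
\Delta(\bar x)\equiv\bar xf^{\ot n}+f^{\ot m}\bar x
+(\text{graphs whose only essential vertex is in }X).
\]
This replaces~(\ref{eq:tri}). The equation for a left or right inverse $G$
of $\theta_U$ expresses $G(\bar x)$ as a known element plus terms with at
least two essential vertices. It is solved by successive approximation. The
same formula shows that $j$ has the form~(\ref{eq:unip}). So Step~2 goes
through, and we may assume that $\Delta|_C=\Delta_C$ and
$\varepsilon|_C=e$.

In Step~3, each level may contain several vertices. The maps $\lambda$,
$\pi$, $\rho$ and $\Pi$ are defined as before, and $Dc=\Pi D(\Delta^2c)$ is
again a sum of three terms. The middle one is $d_Cc=0$, because a connected
graph with a single level has a single vertex. Another applies $\tau$ to
one vertex of the input level of $\Delta_Cc$, and $e$ to the other vertices
of that level. The third does the same with $\sigma$ on the output level,
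and lies in the kernel of $R\to I\boxtimes_\M R$. Applying $\rho D$ gives
\[
d\tau(c)+\sum(-1)^{|c'|}\tau(c')\,\tau(c'')=0,
\]
where the sum runs over the graphs of $\Delta_Cc$ with exactly two
essential vertices, $c'$ on the output level and $c''$ on the input level.

Put $x':=\tau(\bar x)=\rho Dj(\bar x)$. By~(\ref{eq:unip}),
$Dj(\bar x)\equiv f^{\ot m}x-xf^{\ot n}$, so $x'\equiv x$. The last display
says that $dx'$ is a combination of two-vertex graphs labeled by elements
$y'$. Comparing the terms with two vertices from $X$ identifies this
combination with $d_2x$.
\end{proof}

Consider the minimal model for associative bialgebras \cite{M06,MV}, whose
algebras are the $A_\infty$-bialgebras. We need only its part of low
degree. Its generators are non-negatively graded. In degree $0$ they are
freely spanned by the product $\mu$ and the coproduct $\nu$. In degree $1$
they are freely spanned by three elements, whose differentials are the
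associator of $\mu$, the coassociator of $\nu$, and
\[
d\xi=\nu\mu-\Gamma,\qquad \Gamma:=(\mu\ot\mu)(2\,3)(\nu\ot\nu).
\]
Morphisms of $A_\infty$-bialgebras were introduced by Saneblidze and
Umble~\cite{SU}. The next statement does not depend on how the higher terms
of the equations for objects and morphisms are chosen.

\begin{corollary}\label{c:bialg}
No principal bimodule over the minimal model for associative bialgebras has
a solution. That is, morphisms of $A_\infty$-bialgebras admit no
associative composition that is given by connected graphs and composes the
linear parts.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{t:prop} gives $\mu'\equiv\mu$, $\nu'\equiv\nu$ and
$\xi'\equiv\xi$ with $d\xi'=\nu'\mu'$. We compare the coefficients of
$\Gamma$ on the two sides. The graph $\Gamma$ has four vertices, and each of
its internal edges runs from a vertex $\nu$ to a vertex $\mu$.

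A graph in $\xi'-\xi$ has at least two vertices, exactly one of degree $1$.
The differential replaces that vertex either by $\Gamma$, which produces at
least five vertices, or by a two-vertex graph. In the second case the new
edge runs from $\mu$ to $\mu$, from $\nu$ to $\nu$, or from $\mu$ to $\nu$.
In neither case do we obtain $\Gamma$. So the coefficient of $\Gamma$ in
$d\xi'$ is $-1$.

A graph in $\mu'$ has degree $0$ and a single output, so its last vertex is
$\mu$. Likewise, the first vertex of a graph in $\nu'$ is $\nu$. Every
graph in $\nu'\mu'$ therefore has an edge from $\mu$ to $\nu$, and the
coefficient of $\Gamma$ in $\nu'\mu'$ is $0$. This is a contradiction.
\end{proof}

\begin{example}
Let $\cA$ be the operad of Batalin--Vilkovisky algebras, generated by the
product and the BV operator, or the operad of associative Rota--Baxter
algebras of weight zero. The relations are homogeneous in the generators.
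So the minimal model (see~\cite{DV} for the first case) can be bigraded by
the weight and the syzygy degree. It has a generator $x$ such that $dx$ is
the cubic relation, that is, the seven-term identity or the Rota--Baxter
identity. Here $d_2x=0$. If a solution existed, $x'$ would be a cycle. Its
component of weight $3$ and syzygy degree $1$ would then express the cubic
relation as a consequence of the quadratic ones, which it is not. So there
is no solution in either case.
\end{example}

\section{Final remarks and challenges}\label{s:final}

\noindent{\sf Earlier work.}
Boardman and Vogt~\cite{BV} found that homotopy homomorphisms of
topological algebras form only a weak Kan complex. Markl~\cite{M} noted
that sh algebras over a Koszul operad form a category, and expected the
same for all operads. The description of such categories by co-rings is due
to Hess, Parent and Scott~\cite{HPS}, and Hess and Scott~\cite{HS} obtained
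co-rings from twisting morphisms. The categories studied in~\cite{DHR}, and
for properads in~\cite{HLV}, also start from a cobar construction. These
are all existence results. Theorem~\ref{t:class} is their converse for
operads, and we know of no earlier statement of it.

Theorem~\ref{t:markl} is similar in spirit to Avramov's
obstructions~\cite{Av} to associative products on minimal free resolutions.
Here, however, the obstruction is complete. A different failure of
strictness, for tensor products of $A_\infty$-morphisms, was found
in~\cite{LM}. The resolution in Step~2 of the proof of
Theorem~\ref{t:free} is a strict form of the completion with respect to
Quillen homology; compare~\cite{HH}.

\medskip\noindent{\sf What to use for a non-Koszul operad.}
One can keep the minimal sh algebras as objects and enlarge the morphisms.
For example, the canonical twisting morphism from the bar construction of
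$\M$ gives a composition law. By Theorem~\ref{t:class}, every quasi-free
remedy comes from a twisting morphism in this way. By
Theorem~\ref{t:markl}, one must give up either the minimality of the
morphisms or the strict associativity of their composition.

\medskip\noindent{\sf Open questions.}
Theorem~\ref{t:free} is proved for binary operads. Its last step uses that
Koszulness can then be read off from the degrees of the generators. With
generators of several arities, a Koszul operad may have inhomogeneous
deformations whose minimal models have the same generators, and our
argument does not distinguish them.

\begin{problem}
Is there an operad in degree $0$, with generators of several arities, that
is not Koszul but satisfies condition {\rm(ii)} of Theorem~\ref{t:free}?
\end{problem}

In positive characteristic, the generators of a resolution should be
projective over the symmetric groups, and $d_C$ cannot in general be made
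zero.

\begin{problem}
Over a field of positive characteristic, does the smallest
$\Sigma$-projective notion of $E_\infty$-morphism admit a composition law?
\end{problem}

\end{document}
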